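\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref,cleveref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{step}{Step}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\Dbc}{\mathrm{D}^b_c}
\newcommand{\pH}{{}^{p}\!H}
\DeclareMathOperator{\Cons}{Cons}
\DeclareMathOperator{\Perv}{Perv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}

\title{The derived category of complex analytic constructible sheaves}
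\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{constructible sheaf, perverse sheaf, realization functor, effaceability, Stein manifold, Moishezon manifold}
\subjclass[2020]{32S60, 18G80, 32Q28, 32J15}

\begin{document}

\begin{abstract}
On an algebraic variety the constructible derived category is the derived category of constructible sheaves (Nori) and of perverse sheaves (Beilinson). We prove both statements for germs of complex analytic spaces, and we show that both are false for complex manifolds. The first fails on every Stein manifold of dimension at least two, and it characterizes Moishezon manifolds when tested on blow-ups. The second holds on a compact surface exactly when the algebraic dimension is positive.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Complexes with constructible cohomology are the basic objects in the topology of singularities and in the Riemann--Hilbert correspondence. They form a triangulated category $\Dbc(X)$ with two natural hearts, and each heart comes with a comparison functor:
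\begin{itemize}
\item $\delta_X\colon \Db(\Cons(X))\to \Dbc(X)$ for the constructible sheaves;
\item $\rho_X\colon \Db(\Perv(X))\to \Dbc(X)$ for the perverse sheaves.
\end{itemize}
For algebraic stratifications of an algebraic variety, $\rho_X$ is an equivalence by Beilinson \cite{Bei} and $\delta_X$ is an equivalence by Nori \cite{Nori}. The latter theorem has been extended to positive characteristic \cite{Barrett} and to mixed Hodge modules and Nori motives \cite{Tubach}. It also holds for subanalytic stratifications of a real analytic manifold \cite[Theorem~8.4.5]{KS}. The case of one fixed stratification is treated in \cite{LS}.

None of these results covers complex analytic stratifications; compare \cite[Section~8.5]{KS} and \cite[Section~4.1]{Dimca}. We know of no answer in the literature even for $\C^2$, for a ball or for a germ. In this paper we show that the analytic forms of the two theorems are true locally and false globally. Coefficients are in an arbitrary field.

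In \cref{sec:open} we show the following result.

\begin{introthm}\label{A}
Let $X$ be a connected complex manifold with holomorphic functions $f,g$ such that $df\wedge dg\not\equiv0$. Then some object of $\Dbc(X)$ is not quasi-isomorphic to any complex of constructible sheaves. For a connected Stein manifold $X$, the functor $\delta_X$ is an equivalence if and only if $\dim X\leq 1$.
\end{introthm}

So for $n\geq2$ Nori's theorem fails on every non-empty open subset of $\C^n$, however small. Nevertheless it holds in the limit; see Theorems~\ref{local_nori} and~\ref{local_beilinson}.

\begin{introthm}\label{B}
For every germ $(X,x)$ of a complex space, $\delta_{(X,x)}$ and $\rho_{(X,x)}$ are equivalences.
\end{introthm}

On compact manifolds the two functors detect meromorphic functions. This is proved in \cref{sec:compact,sec:perverse}.

\begin{introthm}\label{C}
Let $X$ be a compact connected complex manifold of dimension at least two. If $X$ is Moishezon, then $\delta_X$ is an equivalence. Otherwise $\delta_{\widetilde X}$ is not essentially surjective, where $\widetilde X$ is the blow-up of $X$ at any point of a dense open subset.
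\end{introthm}

\begin{introthm}\label{D}
Let $X$ be a compact connected complex surface. Then $\rho_X$ is an equivalence if and only if $X$ has a non-constant meromorphic function.
\end{introthm}

In particular, $X$ is Moishezon if and only if Nori's theorem holds on all its one-point blow-ups. Moreover, on a general blow-up of a non-algebraic elliptic surface Beilinson's theorem holds and Nori's does not. By the Riemann--Hilbert correspondence \cite{Kashiwara}, the statements on $\rho$ for manifolds and their germs also apply to regular holonomic $\mathcal D$-modules.

The positive results adapt the methods of Nori and Beilinson, and we indicate where their constructions enter. The negative results on $\delta$ rest on one obstruction, Lemma~\ref{obstruction}: for a complex of constructible sheaves, a single local system controls the local cohomology at all points at once. We do not decide whether $\rho_X$ is an equivalence for Stein manifolds; see Question~\ref{question}.

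\section{Effaceability and realization functors}

Whether a heart recovers its triangulated category is a question about killing morphisms of positive degree. We recall this in the form we need and fix the conventions on sheaves.

\subsection{Effaceable morphisms}

Let $\cT$ be a triangulated category with a bounded t-structure and heart $\cA$. We assume given a \emph{realization functor}; that is, a triangle functor $\Db(\cA)\to\cT$ that is the identity on $\cA$. One exists whenever $\cT$ is a full triangulated subcategory of the derived category of an abelian category \cite[Appendix]{Bei}. It induces maps
\[
r^q\colon \Ext^q_{\cA}(F,G)\to\Hom_{\cT}(F,G[q])\qquad(F,G\in\cA),
\]
which are compatible with long exact sequences and bijective for $q\leq1$.

\begin{definition}
Let $F,G\in\cA$ and $q\geq1$. A morphism $c\colon F\to G[q]$ is \emph{effaceable} if $v[q]\circ c=0$ for some monomorphism $v\colon G\to G'$ in $\cA$. Following \cite{Nori}, we call $F$ \emph{admissible} if all such morphisms with source $F$ are effaceable.
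\end{definition}

From now on we omit shifts on morphisms. The next two lemmas are variants of \cite[Proposition~3.1.16]{BBD} and \cite[Lemma~1.4]{Bei}.

\begin{lemma}\label{basic}
The following hold.
\begin{enumerate}
\item Every morphism in the image of $r^q$, $q\geq 1$, is effaceable.
\item Effaceable morphisms are preserved by t-exact functors, and by composition with morphisms of $\cA$ on either side.
\item A t-exact functor with a t-exact right adjoint preserves admissible objects.
\item An object $F$ is admissible if and only if $r^q$ is bijective for all $q$ and $G$. In particular, admissible objects are closed under summands and satisfy two-out-of-three in short exact sequences.
\end{enumerate}
\end{lemma}
\begin{proof}
A Yoneda extension is killed by its first map, which gives (1). For (2) note that monomorphisms are preserved by exact functors and by pushouts. In (3), a morphism $\Phi F\to G[q]$ is the image under $\Phi$ of its adjoint, followed by the counit; so (2) applies. In (4), one direction follows from (1). For the other, both sides of $r^\bullet$ are elementwise effaceable $\delta$-functors in $G$ that agree in degree zero, so they agree by dimension shifting. The last claim follows from the five lemma.
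\end{proof}

\begin{lemma}\label{criterion}
The following are equivalent:
\begin{enumerate}
\item the realization functor is an equivalence;
\item every object of $\cA$ is admissible;
\item for every $c\colon F\to G[q]$ with $F,G\in\cA$ and $q\geq2$, there are an epimorphism $u\colon F'\to F$ and a monomorphism $v\colon G\to G'$ such that $vcu$ is effaceable.
\end{enumerate}
In this case every such $c$ also satisfies $cu=0$ for some epimorphism $u$.
\end{lemma}
\begin{proof}
Both categories are generated by $\cA$, so (1) and (2) are equivalent by Lemma~\ref{basic}(4). Clearly (2) implies (3).

Assume (3). We show by induction on $q$ that $r^q$ is surjective, which implies (2). Enlarging $G'$ we may assume $vcu=0$. Then $vc$ factors through the connecting morphism $F\to\ker(u)[1]$. By induction $vc$ lies in the image of $r^q$, so it is effaceable. Hence $wc=0$ for a monomorphism $w$. So $c$ factors through the connecting morphism $\coker(w)[q-1]\to G[q]$, and by induction it lies in the image of $r^q$.

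The last claim is the dual of Lemma~\ref{basic}(1).
\end{proof}

\subsection{Constructible sheaves}

We fix a field $k$. Complex spaces are reduced, Hausdorff, second countable and finite-dimensional. Surfaces are smooth. A sheaf of $k$-vector spaces on a complex space $X$ is \emph{constructible} if there are closed analytic subsets $X=X_0\supseteq\dots\supseteq X_m=\emptyset$ such that it is a local system of finite rank on each $X_l\setminus X_{l+1}$. We write $L_S$ for the extension by zero of a sheaf $L$ from a locally closed subset $S$.

The category $\Dbc(X)$ consists of the bounded complexes of sheaves with constructible cohomology. It is stable under $\otimes$, $R\mathcal{H}om$, inverse images, proper direct images and Verdier duality; see \cite[Section~8.5]{KS} and \cite[Section~4.1]{Dimca}. Perverse sheaves are taken for the middle perversity.

For a germ $(X,x)$ all categories are defined as colimits over the open neighbourhoods of $x$. So objects, morphisms and identities between them are only required to exist near $x$.

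\subsection{Jordan blocks}

Let $J_a=k[T]/(T-1)^a$. We view it as a representation of $\mathbb Z=\langle T\rangle$ and as a local system on $\C^\times$. It has a trivial subobject $k\to J_a$ and a trivial quotient $J_a\to k$. It is isomorphic to its dual and to its twist by $T\mapsto T^{-1}$. The following observation underlies \cite{BeiGlue}.

\begin{lemma}\label{jordan}
Let $\Psi$ be an object of a $k$-linear abelian category, with an automorphism $T$ that is annihilated by a non-zero polynomial of degree less than $a$. Let $T$ act diagonally on $\Psi\otimes J_a$. Then the natural maps $\Psi_T\to(\Psi\otimes J_a)_T$ on coinvariants and $(\Psi\otimes J_a)^T\to\Psi^T$ on invariants are zero.
\end{lemma}
\begin{proof}
The rule $x\otimes T^l\mapsto T^{-l}x$ identifies $(\Psi\otimes J_a)_T$ with $\Psi/(T-1)^a\Psi$. The first map is then induced by $(T^{-1}-1)^{a-1}$. It is zero because the hypothesis gives $(T-1)^{a-1}\in(T-1)^ak[T]$ in $\operatorname{End}(\Psi)$. The second claim is the first one in the opposite category.
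\end{proof}

\section{On open manifolds}\label{sec:open}

A class in the first cohomology of a sheaf vanishes near every point, while a class in the first cohomology of a complex need not. We turn this into a condition on complements of hypersurfaces and deduce Theorem~\ref{A}.

\subsection{An obstruction}

\begin{lemma}\label{obstruction}
Let $X$ be a connected complex manifold, $Z\subsetneq X$ a closed analytic subset and $j\colon X\setminus Z\to X$ the inclusion. Assume $Rj_*k$ is quasi-isomorphic to a complex of constructible sheaves. Then there are an integer $r$ and a closed analytic subset $Z\subseteq Z'\subsetneq X$ with the following property.

Let $B$ be an open neighbourhood of a point $x\in X$ and $\Lambda\subseteq H^1(B\setminus Z,k)$ a finite-dimensional subspace. Then for every sufficiently small ball $B'$ around $x$:
\begin{enumerate}
\item the image of $\Lambda$ in $H^1(B'\setminus Z',k)$ has dimension at most $r$;
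\item $\Lambda$ vanishes on every loop in $B'\setminus Z'$ that is null-homotopic in $X\setminus Z'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A$ be a complex of constructible sheaves representing $Rj_*k$, and set $E=\coker(d_A^{-1})$. The morphism $Rj_*k\cong\tau_{\geq0}A\to E$ is injective on $\mathcal H^0$. Choose $Z'\supseteq Z$ such that $E$ is a local system on the connected manifold $X\setminus Z'$. There we obtain an exact sequence of local systems
\[
0\to k\to E\to Q\to0,
\]
and we let $r$ be the rank of $Q$.

The map $H^1(B\setminus Z,k)=H^1(B,Rj_*k)\to H^1(B',E)$ kills $\Lambda$ for small $B'$, because $E$ is a sheaf. Hence the image of $\Lambda$ in $H^1(B'\setminus Z',k)$ maps to zero in $H^1(B'\setminus Z',E)$. So it is contained in the image of $H^0(B'\setminus Z',Q)$. As $B'\setminus Z'$ is connected, this proves (1).

Let $\gamma\colon S^1\to B'\setminus Z'$ be null-homotopic in $X\setminus Z'$. Then $\gamma^*E$ is constant, so $k\to\gamma^*E$ splits and $H^1(S^1,k)\to H^1(S^1,\gamma^*E)$ is injective. This proves (2).
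\end{proof}

\subsection{Stein manifolds}

\begin{proposition}\label{two_functions}
Let $X$ be a connected complex manifold with holomorphic functions $f,g$ such that $df\wedge dg\not\equiv0$. Then there is a hypersurface $Z\subset X$ for which $Rj_*k\in\Dbc(X)$ is not quasi-isomorphic to any complex of constructible sheaves.
\end{proposition}
\begin{proof}
The map $\varphi=(f,g)$ is a submersion on a dense open subset $X^\circ$. The set $\Omega=f(X)$ is open in $\C$, and $f(X^\circ)$ is dense in it. Choose points $p_m\in X^\circ$, $m\geq1$, with $\varphi(p_m)=(a_m,b_m)$, such that $a_m$ eventually leaves every compact subset of $\Omega$. Choose $\varepsilon_m>0$ with $m^2\varepsilon_m(m+|b_m|)\leq1$, and consider the lines
\[
\ell_{m,l}=\{(z,w)\mid z-a_m=l\varepsilon_m(w-b_m)\},\qquad 1\leq l\leq m.
\]
A point of $\ell_{m,l}$ with $|w|\leq m$ satisfies $|z-a_m|\leq1/m$. So these lines form a locally finite family in $\Omega\times\C$. The preimage $Z$ of their union under $\varphi$ is therefore a hypersurface of $X$.

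Near $p_m$ the functions $f,g$ are part of a coordinate system, and the functions $h_l=f-a_m-l\varepsilon_m(g-b_m)$ define $m$ distinct hyperplanes through $p_m$. Let $\alpha_l\in H^1(X\setminus Z,k)$ be the winding number of $h_l$. Let $B'$ be a small ball around $p_m$ and $Z\subseteq Z'\subsetneq X$ any closed analytic subset. Take a small meridian of $\{h_l=0\}$ in $B'$ away from the other $m-1$ hyperplanes, and move it slightly so that it misses $Z'$. On this loop $\alpha_l$ has value $1$ and the other classes have value $0$. So $\alpha_1,\dots,\alpha_m$ are linearly independent in $H^1(B'\setminus Z',k)$. As $m$ is arbitrary, the claim follows from Lemma~\ref{obstruction}(1).
\end{proof}

\begin{example}
On $\C^2$ one can take for $Z$ the union of the lines $w=l(z-m)$ for all integers $1\leq l\leq m$. The family is locally finite since such a line has distance at least $m/\sqrt2$ from the origin, and $m$ of the lines pass through $(m,0)$.
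\end{example}

The essential image of a full realization functor contains the heart and is closed under shifts and cones. So in Proposition~\ref{two_functions} the functor $\delta_X$ is not full either.

\begin{proposition}\label{curves}
Let $X$ be a connected non-compact Riemann surface. Then $\delta_X$ is an equivalence.
\end{proposition}
\begin{proof}
Let $c\colon F\to G[q]$ with $q\geq2$. Choose a closed discrete set $\Sigma$ such that $F$ and $G$ are local systems on $U=X\setminus\Sigma$, and let $r$ be the rank of $L=G|_U$. As $U$ has the homotopy type of a graph, $c|_U=0$. So $c$ factors through $F_\Sigma$, and
\[
\Hom(F_\Sigma,G[q])=\prod_{p\in\Sigma}\Hom_k(F_p,H^q_{\{p\}}(X,G)).
\]
The group $H^q_{\{p\}}(X,G)$ vanishes for $q>2$. For $q=2$ it is the space of coinvariants of the monodromy of $L$ around $p$.

By the Weierstrass theorem for open Riemann surfaces there is a holomorphic function $f$ with simple zeros at $\Sigma$ and no other zeros. Let $j\colon U\to X$ be the inclusion. The monomorphism
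\[
G\to G_\Sigma\oplus j_*(L\otimes f^*J_{r+1})
\]
induces zero on every $H^2_{\{p\}}$ by Lemma~\ref{jordan}. Hence $c$ is effaceable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
On a Stein manifold global functions provide local coordinates. So the theorem follows from Propositions~\ref{two_functions} and~\ref{curves}, the case of a point being trivial.
\end{proof}

\section{On germs}\label{sec:germs}

Nori proves effaceability on affine space by projecting along a line and killing the first cohomology of the fibres by a universal extension \cite{Nori}. We run this argument with Weierstrass preparation in place of Noether normalization. The projections are chosen to preserve one coordinate, which lets us treat complements of hypersurfaces in the same induction.

\subsection{Killing cohomology along a disc}

\begin{lemma}\label{fibrewise}
Let $P'$ be a polydisc, $U'\subseteq P'$ the complement of a hypersurface, $\Delta$ a disc around $0\in\C$ and $\pi\colon P=P'\times\Delta\to P'$ the projection. Set $U=U'\times\Delta$. Let $V\subset P'\times\C$ be the zero set of a monic polynomial of positive degree over $\mathcal O(P')$, and assume $V\subset P'\times\frac12\Delta$. Let $G\in\Cons(P)$ be a local system on $U\setminus V$.

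Then there is a monomorphism $G\to G'$ in $\Cons(P)$ such that $(R\pi_*G')_{U'}$ is a constructible sheaf on $P'$, concentrated in degree zero.
\end{lemma}
\begin{proof}
Let $G_0=G_{U\setminus V}\subseteq G$. We first show
\begin{equation}\label{eq:degree_one}
(R\pi_*G_0)_{U'}\cong N[-1]\quad\text{for some }N\in\Cons(P').
\end{equation}

The inclusion of $\Delta\setminus\frac12\overline\Delta$ into $\C\setminus\frac12\overline\Delta$ is a homotopy equivalence. So $G|_{U\setminus V}$ extends to a local system on $(U'\times\C)\setminus V$. Its extension by zero $\widetilde G$ to $P'\times\PP^1$ is constructible, as the complement of $(U'\times\C)\setminus V$ is analytic. Put $D=\frac34\overline\Delta$. By Mayer--Vietoris and homotopy invariance, the restriction maps
\[
R\Gamma(W\times\C,\widetilde G)\to R\Gamma(W\times\Delta,G_0)\to R\Gamma(W\times D,G_0)
\]
are isomorphisms for all open $W\subseteq U'$.

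By the first isomorphism, $R\pi_*G_0$ agrees on $U'$ with the direct image of $R\mathcal Hom(k_{P'\times\C},\widetilde G)$ under the proper map $P'\times\PP^1\to P'$. So $(R\pi_*G_0)_{U'}$ lies in $\Dbc(P')$.

By the second isomorphism and proper base change, its stalk at $b\in U'$ is $R\Gamma(\{b\}\times D,G_0)$. Remove from $D$ small open discs around the points of the non-empty finite set $V_b$. The stalk is the cohomology of the resulting surface relative to the inner boundary circles, with coefficients in a local system. The surface deformation retracts onto the union of these circles and some arcs joining them. So the relative cohomology is concentrated in degree one, which proves \eqref{eq:degree_one}.

The counit gives a morphism $\pi^*N[-1]\to G_0$. Its cone is a constructible sheaf $G_1$ in an exact sequence
\[
0\to G_0\to G_1\to\pi^*N\to0.
\]
As $\Delta$ is contractible, $N\cong R\pi_*\pi^*N$. Hence $R\pi_*G_1$ vanishes on $U'$. Let $G'$ be the pushout of $G\leftarrow G_0\to G_1$. Then $G\to G'$ is a monomorphism and $G'/G_1\cong G/G_0$. Therefore
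\[
(R\pi_*G')_{U'}\cong\pi_*(G_{V\cap U}).
\]
This is a constructible sheaf because $V\to P'$ is finite.
\end{proof}

\subsection{The local equivalence}

\begin{theorem}\label{local_nori}
For every germ $(X,x)$, the functor $\delta_{(X,x)}$ is an equivalence.
\end{theorem}
\begin{proof}
We show that every constructible sheaf $F$ is admissible. For a closed embedding $i$ the adjoint functors $i^*$ and $i_*$ are exact, and $F\cong i^*i_*F$. So by Lemma~\ref{basic}(3) we may assume $(X,x)=(\C^n,0)$.

\begin{step}
The sheaf $k_U$ is admissible for $U=\{z_1\neq0\}$.
\end{step}

We use induction on $n$. A morphism $c\colon k_U\to G[q]$ is the germ of a class in $H^q(P\cap U,G)$, for a polydisc $P$ around $0$. If $n=1$, then $G$ is a local system on a small punctured disc. So $c=0$ for $q\geq2$, and for $q=1$ we use Lemma~\ref{basic}(1).

Let $n\geq2$. There is a germ $h$ with $h(0)=0$, not divisible by $z_1$, such that $G$ is a local system on $U\setminus\{h=0\}$. Since $h(0,z_2,\dots,z_n)\neq0$, we may assume that $h$ is a Weierstrass polynomial in $z_n$, after a linear change of $z_2,\dots,z_n$ and multiplication by a unit. This does not change $U$. Choosing first $\Delta$ and then $P'$ small, we are in the situation of Lemma~\ref{fibrewise} with $U'=\{z_1\neq0\}$ and $V=\{h=0\}$, and $c$ is defined on $P$.

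Let $v\colon G\to G'$ be the monomorphism of that lemma and $H=(R\pi_*G')_{U'}$. By adjunction $vc$ factors as
\[
k_U=\pi^*k_{U'}\xrightarrow{\ \pi^*c'\ }\pi^*H[q]\to G'[q]
\]
for some $c'\colon k_{U'}\to H[q]$. By induction the germ of $c'$ is effaceable. So $vc$ is effaceable by Lemma~\ref{basic}(2), and hence so is $c$.

\begin{step}\label{step:principal}
The sheaf $M_U$ is admissible for every local system $M$ on a set $U=\{g\neq0\}$, with $g$ a holomorphic germ.
\end{step}

First let $M=k$. If $g$ is a unit, then $\Hom(k_U,G[q])=0$ for $q\geq 1$. Otherwise $k_U$ is the inverse image of $k_{\{z_1\neq0\}}$ under the closed embedding $z\mapsto(g(z),z)$ into $(\C^{n+1},0)$, and Lemma~\ref{basic}(3) applies.

In general, $c\colon M_U\to G[q]$ corresponds to a morphism $c'\colon k_U\to(M^\vee)_U\otimes G[q]$, which is effaceable by the first case. We recover $c$ by applying the exact functor $M_U\otimes-$ and composing with evaluation. So $c$ is effaceable.

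\begin{step}\label{step:open}
The sheaf $M_U$ is admissible for every local system $M$ on the complement $U$ of a closed analytic germ.
\end{step}

The set $U$ is a union of $s$ sets as in Step~\ref{step:principal}. For $s\geq2$ let $A$ be one of them and $B$ the union of the others. Then $B$ and $A\cap B$ are unions of $s-1$ such sets. The claim follows by induction from Lemma~\ref{basic}(4) and the exact sequence
\[
0\to M_{A\cap B}\to M_A\oplus M_B\to M_U\to0.
\]

\begin{step}
Every constructible sheaf $F$ is admissible.
\end{step}

We use induction on the dimension $m$ of an analytic germ $Y$ outside of which $F$ vanishes. Choose a linear projection $p\colon\C^n\to\C^m$ that is finite on $Y$. For suitable representatives there is a non-zero holomorphic germ $g$ on $\C^m$ such that, with $W=\{g\neq0\}$ and $S=Y\cap p^{-1}(W)$, the map $p_S\colon S\to W$ is a finite covering and $L=F|_S$ is a local system. The set $Y\setminus S$ is empty or has dimension less than $m$, so $F_{Y\setminus S}$ is admissible. It remains to treat $F_S=L_S$.

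Let $M=p^*p_{S*}L$, a local system on $U=p^{-1}(W)$. As $p_S$ is a finite covering, $L$ is a direct summand of $M|_S=p_S^*p_{S*}L$. The sheaf $M_S$ is the cokernel of the monomorphism $M_{U\setminus Y}\to M_U$. So $M_S$ and $L_S$ are admissible by Step~\ref{step:open} and Lemma~\ref{basic}(4).
\end{proof}

\section{On compact manifolds}\label{sec:compact}

On a compact manifold the local complexity of an analytic subset is bounded, so the argument of Proposition~\ref{two_functions} is not available. We use the second part of Lemma~\ref{obstruction} instead.

Let $X$ be a compact connected complex manifold of dimension $n$. Its \emph{algebraic dimension} $a(X)\leq n$ is the transcendence degree of its field of meromorphic functions, and $X$ is \emph{Moishezon} if $a(X)=n$. An irreducible hypersurface is \emph{polar} if some non-zero meromorphic function has a zero or a pole along it.

\begin{lemma}\label{nonpolar}
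Only finitely many irreducible hypersurfaces of $X$ are not polar.
\end{lemma}

This is known from \cite{Krasnov,FF,Campana}. We include the standard argument.

\begin{proof}
The logarithmic derivatives of the transition functions of a hypersurface define a class in the finite-dimensional space $H^1(X,\Omega^1_X)$. A linear relation between such classes yields a meromorphic $1$-form with poles exactly along the hypersurfaces that occur in the relation. So infinitely many non-polar hypersurfaces would give forms $\omega_0,\dots,\omega_n$ whose pole sets are non-empty, consist of non-polar hypersurfaces and have no component in common.

By Cramer's rule $\sum g_l\omega_l=0$ for meromorphic functions $g_l$ that are not all zero, say $g_0\neq0$. At a general point of the pole set of $\omega_0$ the function $g_0$ is a unit, and $g_l\omega_l$ is holomorphic for $l>0$. This is a contradiction.
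\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Let $X$ be Moishezon. By \cite[Theorem~7.3]{Artin} it is the analytification of a proper algebraic space, and its closed analytic subsets are algebraic. Choose an \'etale surjection $e\colon Y\to X$ from an affine variety, and consider algebraically constructible sheaves on $Y$. All of them are admissible by \cite[Theorem~3]{Nori}. The functor $e_!$ is exact and preserves algebraic constructibility, and its right adjoint $e^*$ is exact. So every $F\in\Cons(X)$ is a quotient of the admissible sheaf $e_!e^*F$. By Lemma~\ref{criterion}, $\delta_X$ is an equivalence.

Now assume $a=a(X)<n$, and let $f=(f_1,\dots,f_a)$ be a transcendence basis of the field of meromorphic functions. Let $p$ be a point that lies on no non-polar hypersurface and near which $f$ is holomorphic of constant rank. Such points form a dense open set by Lemma~\ref{nonpolar}. As the rank is less than $n$, there is a coordinate polydisc $P=P'\times\Delta$ around $p$ on which $f$ does not depend on the last coordinate $z_n$. We may assume that $P$ meets no non-polar hypersurface. We claim:
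\begin{itemize}
\item[$(*)$] For every closed analytic $Z''\subsetneq X$, the points $b\in P'$ such that $\{b\}\times\Delta$ misses $Z''$ are dense in $P'$.
\end{itemize}
A component of codimension at least two projects to a set of measure zero in $P'$. Any other component $H$ that meets $P$ is polar, so some meromorphic $g\neq0$ vanishes along $H$. There is a relation $\sum_lQ_l(f)g^l=0$ with polynomials $Q_l$ and $Q_0\neq0$. Hence $Q_0(f)$ vanishes on $H\cap P$. This function is non-zero and independent of $z_n$, so $H\cap P$ also projects to a set of measure zero. This proves $(*)$.

Let $\widetilde X$ be the blow-up at $p$, let $Z$ be the exceptional divisor and let $j$ be the inclusion of its complement. Suppose $Rj_*k$ is in the essential image of $\delta_{\widetilde X}$, and take $Z'$ as in Lemma~\ref{obstruction}. Let $x\in Z$ be the origin of the chart
\[
(z_1/z_n,\dots,z_{n-1}/z_n,z_n),
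\]
and let $\Lambda$ be spanned by the winding number of $z_n$. For small $\varepsilon>0$, apply $(*)$ to the image $Z''$ of $Z'$ in $X$. We get $b\in P'$ with $|b|<\varepsilon^2$ such that the disc $\{b\}\times\{|z_n|\leq\varepsilon\}$ lies in $\widetilde X\setminus Z'$. On its boundary circle all coordinates of the chart have absolute value at most $\varepsilon$, and $z_n$ has winding number $1$. This contradicts Lemma~\ref{obstruction}(2).
\end{proof}

\section{The perverse heart}\label{sec:perverse}

For a hypersurface $Z$ the complex $Rj_*k$ is a shifted perverse sheaf, so the counterexamples above say nothing about $\rho$. Following Beilinson \cite{Bei,BeiGlue}, we reduce the question for $\rho$ to one about local systems on a dense open set.

\subsection{Gluing along a function}

Let $Y$ be a compact complex space or a germ, and let $f\colon Y\to\PP^1$ be holomorphic. Let $j\colon U=f^{-1}(\C^\times)\to Y$ be the inclusion and $i\colon Z\to Y$ its complement. We use the following facts; see \cite[Sections~8.6 and~10.3]{KS} and \cite[Sections~4.2 and~5.2]{Dimca}.

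Let $K$ be a perverse sheaf on $U$ such that $j_!K$ is constructible. Then $j_!K$ and $Rj_*K$ are perverse. Consequently, for $F\in\Perv(Y)$ the complex $i^*F$ lies in perverse degrees $-1,0$ and $i^!F$ lies in perverse degrees $0,1$. The shifted nearby cycles $\Psi(K)=\psi_f(K)[-1]$, taken over $0$ and $\infty$, form a perverse sheaf on $Z$ with a monodromy automorphism $T$. There are natural isomorphisms
\[
\pH^{-1}(i^*Rj_*K)\cong\Psi(K)^T\qquad\text{and}\qquad\Psi(K\otimes f^*J_a)\cong\Psi(K)\otimes J_a,
\]
where the monodromy acts diagonally on the last term.

\begin{lemma}\label{kill_minus_one}
For every $F\in\Perv(Y)$ there is an epimorphism $u\colon F'\to F$ with $\pH^{-1}(i^*u)=0$. Dually, there is a monomorphism $v\colon F\to F''$ with $\pH^{1}(i^!v)=0$.
\end{lemma}
\begin{proof}
Let $K=j^*F$. The algebra $\operatorname{End}(\Psi(K))$ is finite-dimensional, as $Z$ is compact or a germ. So by Lemma~\ref{jordan}, for large $a$ the epimorphism
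\[
Rj_*(K\otimes f^*J_a)\to Rj_*K
\]
induces zero on $\pH^{-1}i^*$. Let $u$ be its pullback along $F\to Rj_*K$. The map $\pH^{-1}(i^*F)\to\pH^{-1}(i^*Rj_*K)$ is a monomorphism, since both sides embed compatibly into $j_!K$. Its composite with $\pH^{-1}(i^*u)$ is zero, so $\pH^{-1}(i^*u)=0$. The second claim follows by Verdier duality.
\end{proof}

\begin{proposition}\label{gluing}
Assume $\rho_Z$ is an equivalence. Let $c\colon F\to G[q]$ with $F,G\in\Perv(Y)$ and $q\geq2$. Assume $j^*c$ is killed by a monomorphism $j^*G\to H$ of perverse sheaves on $U$ such that $j_!H$ is constructible. Then $c$ satisfies the condition in Lemma~\ref{criterion}(3).
\end{proposition}
\begin{proof}
The pushout of $j_!j^*G\to j_!H$ along $j_!j^*G\to G$ is a monomorphism out of $G$ that restricts to $j^*G\to H$. Composing with it we may assume $j^*c=0$. Then $c$ factors as
\[
F\to i_*i^*F\xrightarrow{\ i_*d\ }i_*i^!G[q]\to G[q]
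\]
for some morphism $d$. Choose $u\colon F'\to F$ and $v\colon G\to G'$ by Lemma~\ref{kill_minus_one}. Then $i^*u$ factors through $A=\pH^0(i^*F')$, and $i^!v$ factors through $B=\pH^0(i^!G')$. So $vcu$ is a composite
\[
F'\to i_*A\xrightarrow{\ i_*e\ }i_*B[q]\to G'[q]
\]
whose outer maps are morphisms of perverse sheaves. By assumption $e$ is effaceable. Hence so is $vcu$, by Lemma~\ref{basic}(2).
\end{proof}

\begin{theorem}\label{local_beilinson}
For every germ $(X,x)$, the functor $\rho_{(X,x)}$ is an equivalence.
\end{theorem}
\begin{proof}
We use induction on the dimension, the case of a point being trivial. Let $c\colon F\to G[q]$ with $F,G$ perverse and $q\geq2$. Choose a holomorphic germ $f$, not identically zero on any irreducible component, such that $U=\{f\neq0\}$ is smooth and $F,G$ have locally constant cohomology on $U$.

Shifting on each component of $U$ by its dimension turns $j^*c$ into a morphism $L\to M[q]$ for local systems $L,M$. By Theorem~\ref{local_nori}, its extension by zero $L_U\to M_U[q]$ is killed by a monomorphism $M_U\to E$ of constructible sheaves. After replacing $f$ by a suitable multiple, $E|_U$ is a local system. Shifting back gives a monomorphism $j^*G\to H$ as in Proposition~\ref{gluing}. Since $\{f=0\}$ has smaller dimension, that proposition and Lemma~\ref{criterion} finish the proof.
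\end{proof}

\subsection{Compact surfaces}

We first give a necessary condition that holds in every dimension.

\begin{proposition}\label{discrete}
Let $X$ be a connected complex manifold of dimension $n\geq2$. If $\rho_X$ is an equivalence, then every closed discrete subset $\Sigma\subset X$ is contained in a hypersurface.
\end{proposition}
\begin{proof}
The objects $k_X[n]$ and $k_\Sigma$ are perverse. By Lemma~\ref{criterion}, the restriction map $c\colon k_X[n]\to k_\Sigma[n]$ is killed by an epimorphism $u\colon F\to k_X[n]$. Let $Z\subsetneq X$ be a closed analytic subset outside of which $F$ is a shifted local system.

Suppose $p\in\Sigma$ lies on no component of $Z$ of codimension one. For a small ball $B$ around $p$, the set $B\cap Z$ has dimension at most $n-2$, so $B\setminus Z$ is simply connected. Let $i$ and $j$ be the inclusions of $B\cap Z$ and $B\setminus Z$ into $B$. The complex $i^!F$ lies in perverse degrees $\geq0$, and hence in ordinary degrees $\geq2-n$. Therefore
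\[
\mathcal H^{-n}(F)|_B\cong j_*j^*\mathcal H^{-n}(F),
\]
and this sheaf is constant. The map $\mathcal H^{-n}(u)$ is surjective on $B\setminus Z$, so it is surjective at $p$. Thus $cu$ is non-zero on the stalk at $p$, a contradiction.
\end{proof}

\begin{example}
For $X=\C^n\setminus\{0\}$ with $n\geq2$ the functor $\rho_X$ is not an equivalence. Take a dense sequence $(v_l)$ in the unit sphere and $\Sigma=\{2^{-l-m}v_l\mid l,m\geq1\}$. A hypersurface containing $\Sigma$ would extend over the origin by the Remmert--Stein theorem. Its local equation would vanish on every line $\C v_l$, hence identically.
\end{example}

\begin{proof}[Proof of Theorem~\ref{D}]
If $a(X)=0$, then $X$ has only finitely many irreducible curves by Lemma~\ref{nonpolar}. Proposition~\ref{discrete}, applied to a point on none of them, shows that $\rho_X$ is not an equivalence.

On a projective variety analytic and algebraic constructibility agree by Chow's theorem, so $\rho$ is an equivalence by \cite[Theorem~1.3]{Bei}. This covers all compact curves. It also covers the case $a(X)=2$, since then $X$ is projective \cite[Section~IV.6]{BHPV}.

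Let $a(X)=1$. By Kodaira's theorem there is an elliptic fibration $\pi\colon X\to C$ over a smooth projective curve, and every irreducible curve of $X$ lies in a fibre; see \cite[Section~VI.5]{BHPV}. Let $c\colon F\to G[q]$ with $F,G$ perverse and $q\geq2$. Outside finitely many fibres $\pi$ is smooth, and $F=L[2]$ and $G=M[2]$ for local systems $L,M$. Choose a non-constant $f_0\colon C\to\PP^1$ such that $f=f_0\pi$ maps these fibres to $\{0,\infty\}$, and put $U=f^{-1}(\C^\times)$. The complement of $U$ is a compact curve. So by Proposition~\ref{gluing} it suffices to kill
\[
j^*c\in H^q(U,E),\qquad E=L^\vee\otimes M,
\]
by embedding $M$ into a local system of finite rank.

The space $U$ is a torus bundle over an affine curve. So it is aspherical with fundamental group $\Gamma=N\rtimes\Phi$, where $N\cong\mathbb Z^2$ and $\Phi$ is free of finite rank. Let $R=k[N]$, with augmentation ideal $I$. Then $\Gamma$ acts on $R/I^d$, with $N$ acting by multiplication and $\Phi$ by conjugation. The duals $P_d=(R/I^d)^\vee$ form an increasing sequence of finite-dimensional representations with $P_1=k$. For $b>0$ we have
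\[
\varinjlim_dH^b(N,E\otimes P_d)=\varinjlim_d\Ext^b_R(R/I^d,E)=H^b_I(E)=0,
\]
since the higher local cohomology of a module of finite length vanishes. The cohomology of $N$ and of $\Gamma$ commutes with filtered colimits, and $\Phi$ has cohomological dimension at most one. So the Hochschild--Serre spectral sequence gives
\[
\varinjlim_dH^q(\Gamma,E\otimes P_d)=0\qquad\text{for }q\geq2.
\]
Hence $M\to M\otimes P_d$ kills $j^*c$ for large $d$.
\end{proof}

\begin{question}\label{question}
Is $\rho_X$ an equivalence for every Stein manifold $X$?
\end{question}

\begin{remark}
On a Stein manifold of positive dimension every closed discrete set lies in a hypersurface, so Proposition~\ref{discrete} gives no obstruction. A positive answer would require killing each class of positive degree in the cohomology of a local system on a hypersurface complement, on a smaller such complement, by one local system of finite rank. Theorem~\ref{local_nori} achieves this near each point, but with no uniform bound on the rank. With finite coefficients, Benoist's comparison theorem for Stein algebras \cite{Benoist} is a related global result.
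\end{remark}

\end{document}
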